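\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\let\phi\varphi
\let\kappa\varkappa
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Operators of the dB-equation]{A classification of recursion,
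  Hamiltonian and symplectic operators for the dispersionless Boussinesq
  type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We find all weakly nonlocal recursion, Hamiltonian and symplectic
  operators of the dispersionless Boussinesq type equation, with no bound
  on the order and with arbitrary analytic coefficients. The recursion
  operators form the skew field of fractions of the first Weyl algebra.
  The local ones form a noncommutative deformation of the singularity
  $XY=Z^3$, and the polynomial ones form the Jordan plane. Hamiltonian and
  symplectic structures correspond to the skew elements for an explicit
  anti-involution, and any two Hamiltonian structures are compatible. The
  classification extends to all dispersionless Gelfand--Dickey systems.
  The skew field stays the same for the Egorov systems of every semisimple
  Frobenius manifold with an indecomposable Stokes matrix.
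\end{abstract}
\maketitle

\section*{Introduction}

The \emph{dispersionless Boussinesq type equation} (dB-equation for short)
\begin{equation}\label{eq:dB}
  w_t=u_x,\qquad u_t=ww_x+v_x,\qquad v_t=-uw_x-3wu_x
\end{equation}
is bi-Hamiltonian~\cite{GN}. Kersten, Krasil'shchik and
Verbovetsky~\cite{KKV} computed its polynomial recursion, Hamiltonian and
symplectic operators of low weight. They discovered a noncommutative
algebra generated by two recursion operators with
\begin{equation}\label{eq:jordan}
  [\cR_{4,2},\cR_{4,1}]=\cR_{4,1}^2 .
\end{equation}
A computation in bounded weight cannot exclude further generators or
relations, and it does not detect nonpolynomial operators.

Some nonpolynomial operators are known. Kiselev and van de Leur~\cite{KvdL}
gave two local first-order recursion operators for~\eqref{eq:dB}. They are
of the kind introduced by Teshukov~\cite{Tesh} and Sheftel, and existence
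conditions in orders $1$ and~$2$ are reviewed in~\cite{Sheftel}.
Pavlov~\cite{Pavlov} constructed local Hamiltonian structures of all odd
orders for Egorov systems, and third structures of first order are studied
in~\cite{PT}. Gibbons, Lorenzoni and Raimondo~\cite{GLR1,GLR2} found
Hamiltonian operators for Benney reductions whose nonlocal parts are
contour integrals. See also~\cite{OBPS} for a detailed study of a partially
coupled system. To our knowledge, no list of operators for~\eqref{eq:dB}
has been shown to be complete in all orders, even in the local case.

We obtain such a list. Recursion operators form a skew field generated by
two elements with $[\cX,\Lambda]=1$ (Theorem~\ref{thm:rec}). The local ones
are generated by the two known operators and exactly one more, of order~$2$
(Theorem~\ref{thm:loc}). The algebra of~\cite{KKV} contains all polynomial
ones, and \eqref{eq:jordan} is its only relation (Theorem~\ref{thm:pol}).
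Theorem~\ref{thm:ham} lists all Hamiltonian and symplectic structures and
shows that every recursion operator is Nijenhuis. The proofs are given for
a class of $n$-component systems that contains~\eqref{eq:dB}.

Section~\ref{sec:back} fixes the definitions and describes this class. In
Section~\ref{sec:prep} we find all recursion operators that are formal
series. Section~\ref{sec:main} singles out the weakly nonlocal ones and
contains the theorems. Explicit formulas for the dB-equation are collected
in Section~\ref{sec:inter}, and Section~\ref{sec:concl} sums up.

\section{Background}\label{sec:back}

All considerations are local and complex analytic.

\subsection{Operators}

Let $\cE$ be an evolution system with unknowns $r^1,\dots,r^n$, $n\ge2$,
and let $\ell_\cE$ be its linearization. We write $\ell_f$ for the
linearization of~$f$, $\delta$ for the Euler operator, and
$\{\phi_1,\phi_2\}=\ell_{\phi_2}\phi_1-\ell_{\phi_1}\phi_2$. Let $\cK$ be
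the field of germs, at a fixed point, of meromorphic functions of finitely
many of the variables $x,t,r^i,r^i_x,\dots$ Its subfields $\cF$ and $\cF_j$
consist of the functions of $r^1,\dots,r^n$ and of $r^j$ alone,
respectively.

An \emph{operator} is a matrix over $\cK((D_x^{-1}))$. It is \emph{local}
if it is differential. It is \emph{weakly nonlocal}~\cite{MN} if it is a
local operator plus a finite sum $\sum_s\phi_sD_x^{-1}\circ\psi_s$, where
$\phi_s$ are columns and $\psi_s$ are rows. It is \emph{rational} if its
entries are fractions of differential operators. Weakly nonlocal operators
are rational. The entries of a rational operator have a common left
denominator, and the inverse of a rational operator, if it exists, is
rational~\cite[Sect.~2]{DSK}.

\emph{Recursion}, \emph{Noether} and \emph{inverse Noether} operators are
the solutions of
\[
  \ell_\cE\circ\cR=\cR\circ\ell_\cE,\qquad
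  \ell_\cE\circ\cH=-\cH\circ\ell_\cE^*,\qquad
  \ell_\cE^*\circ\cS=-\cS\circ\ell_\cE,
\]
respectively. Recursion operators for cosymmetries are the adjoints of the
operators~$\cR$.

\begin{remark}[Hamiltonian and symplectic conditions]\label{rem:jacobi}
  A \emph{Hamiltonian structure} is a skew-adjoint rational Noether
  operator that satisfies the Jacobi identity. Let $\cH=\cA\cB^{-1}$ be
  skew-adjoint, with $\cA$ and $\cB$ local. By~\cite[Sect.~6]{DSK}, which
  extends~\cite{Dorfman}, the Jacobi identity is equivalent to
  \begin{equation}\label{eq:jacobi}
    \cB^*\{\phi_1,\phi_2\}+\cA^*\big(\delta\langle\psi_2,\phi_1\rangle
    +(\ell_{\psi_2}-\ell_{\psi_2}^*)\phi_1
    -(\ell_{\psi_1}-\ell_{\psi_1}^*)\phi_2\big)=0
  \end{equation}
  for all $\phi_k=\cA F_k$, $\psi_k=\cB F_k$ with $F_1,F_2\in\cK^n$. An
  invertible rational operator $\cS$ is a \emph{symplectic structure} if
  and only if $\cS^{-1}$ is a Hamiltonian one (ibid.).
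\end{remark}

\begin{remark}[descent]
  Suppose that a system of linear equations over a field $\Bbbk$ has a
  solution in a $\Bbbk$-algebra. Applying a $\Bbbk$-linear projection
  onto~$\Bbbk$, we get a solution in~$\Bbbk$. In the same way, a nonzero
  solution of a homogeneous system gives a nonzero solution in~$\Bbbk$. We
  call this \emph{descent}.
\end{remark}

\subsection{Egorov systems}

Put $\partial_j=\partial/\partial r^j$ and $\partial=\sum_j\partial_j$. Let
$\Gamma=(\beta_{ij})$ be a symmetric matrix with zero diagonal, holomorphic
near a point with pairwise distinct coordinates, such that
\begin{equation}\label{eq:DE}
  \partial_k\beta_{ij}=\beta_{ik}\beta_{kj}\quad(i,j,k\text{ distinct}),
  \qquad\partial\beta_{ij}=0,\qquad
  \sum_kr^k\partial_k\beta_{ij}=-\beta_{ij}.
\end{equation}
The rotation coefficients of any semisimple Frobenius manifold have these
properties~\cite{Dub1}. Consider the linear system
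\begin{equation}\label{eq:lin}
  \partial_j\xi_i=\beta_{ij}\xi_j,\qquad i\ne j.
\end{equation}
Two solutions $h=(h_i)$ and $ph=(p_ih_i)$, with $h_i\ne0$ and with pairwise
distinct~$p_i$, determine the \emph{Egorov system}~\cite{Tsarev}
\begin{equation}\label{eq:E}
  \cE\colon\quad r^i_t=p_i\,r^i_x,\qquad i=1,\dots,n.
\end{equation}

Let $E_j$ be the diagonal matrix units and $e_j$ the standard basis
vectors. Put
\[
  r=\diag(r^i),\qquad U=\diag(r^i_x),\qquad\Gamma_j=[\Gamma,E_j],\qquad
  V=[\Gamma,r].
\]
Then \eqref{eq:lin} is equivalent to $\nabla_j\xi=0$ for all~$j$, where
$\nabla_j=\partial_j-E_j\partial-\Gamma_j$.

We recall the following facts from~\cite{Dub1,Dub2}. The system
\begin{equation}\label{eq:wave}
  \partial_j\Psi=(zE_j+\Gamma_j)\Psi,\qquad z\partial_z\Psi=(zr+V)\Psi
\end{equation}
is compatible. The matrix $V$ is skew-symmetric, is invariant under the
affine maps $r^k\mapsto\epsilon r^k+c$, and satisfies
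$\partial_jV=[\Gamma_j,V]$. System~\eqref{eq:wave} has a unique formal
solution $W(z)e^{zr}$ with $W=1+\sum_{k\ge1}W^{(k)}z^{-k}$. Its
coefficients are determined by $[W^{(k+1)},r]=(V+k)W^{(k)}$. Thus $W^{(k)}$
is homogeneous of degree $-k$ and has entries in the field
\[
  \cO=\CC(V_{kl},\,r^k-r^l)\subset\cF .
\]
This field is preserved by all $\partial_j$ and annihilated by~$\partial$.
For the series $W=W(\partial)$, equations~\eqref{eq:wave} become
\begin{equation}\label{eq:dress}
  \nabla_j\circ W=W\circ(\partial_j-E_j\partial),\qquad
  (r\partial+V)\circ W=W\circ r\partial .
\end{equation}
We denote the columns of $W$ by $W_j$ and put $\Psi_j=W_j(z)e^{zr^j}$.

We call $\cE$ \emph{irreducible} if, for each~$j$, the entries of $W_j(z)$
are linearly independent over $\cO(z)$. By descent, they are then
independent over $\cK(z)$ as well.

\subsection{Gelfand--Dickey systems}\label{sub:GD}

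The dispersionless Gelfand--Dickey system $\cE_n$ is
\[
  \lambda_t=p\lambda_x-(a_1)_x\lambda',\qquad
  \lambda(p)=\frac{p^{n+1}}{n+1}+a_1p^{n-1}+\dots+a_n,
\]
where the prime stands for $d/dp$. The dB-equation is $\cE_3$ with
\[
  \lambda=\tfrac14p^4+wp^2+up+v+\tfrac32w^2 .
\]
We use the weights $|p|=1$, $|a_k|=k+1$, $|x|=-1$, $|t|=-2$.

Let $p_i$ be the roots of $\lambda'$, and put $r^i=\lambda(p_i)$ and
$h_i=\lambda''(p_i)^{-1/2}$. Then $\cE_n$ takes the form~\eqref{eq:E}, and
$\partial=\partial/\partial a_n$. Lagrange interpolation gives
$\partial_j\lambda=h_j^2\lambda'/(p-p_j)$. Differentiating in $p$ at $p_i$,
we obtain the Gibbons--Tsarev equations~\cite{GT}
\[
  \partial_jp_i=\frac{h_j^2}{p_j-p_i},\qquad\partial_jh_i=\beta_{ij}h_j,
  \qquad\beta_{ij}=\frac{h_ih_j}{(p_i-p_j)^2},\qquad i\ne j.
\]
They imply the first equation in~\eqref{eq:DE}. The other two hold because
$\beta_{ij}$ is independent of $a_n$ and has weight $-(n+1)$. So $\cE_n$ is
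an Egorov system.

Let $\Omega_\alpha$ be the polynomial part of
$\alpha^{-1}((n+1)\lambda)^{\alpha/(n+1)}$, $\alpha=1,\dots,n$. We have
$\partial_j\Omega_\alpha=h_j^2(\Omega_\alpha'(p)-\Omega_\alpha'(p_j))/(p-p_j)$,
and so the vectors $\xi^\alpha=(h_i\Omega_\alpha'(p_i))$
solve~\eqref{eq:lin}. They are independent of $a_n$, have weights
$\alpha-\frac{n+1}2$, and form a basis, since $\deg\Omega'_\alpha=\alpha-1$.
On solutions of~\eqref{eq:lin} one has $\sum_kr^k\partial_k=r\partial+V$.
Therefore
\begin{equation}\label{eq:spec}
  V\xi^\alpha=\mu_\alpha\xi^\alpha,\qquad
  \mu_\alpha=\frac{\alpha}{n+1}-\frac12 .
\end{equation}

\section{Preparatory computations}\label{sec:prep}

\subsection{The linearization}\label{sub:lin}

Put $G=\diag(r^i_x/h_i)$ and write generating functions of symmetries as
$\phi=G\xi$. An operator $\cR$ acting on $\xi$ is identified with
$G\cR G^{-1}$ acting on~$\phi$. From~\eqref{eq:lin} we get
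$\partial_jp_i=(p_j-p_i)\beta_{ij}h_j/h_i$ for $j\ne i$. Hence $\ell_\cE$
becomes
\begin{equation}\label{eq:L}
  (\cL\xi)_i=L_i\xi_i-\sum_j\beta_{ij}(p_j-p_i)r^j_x\,\xi_j,\qquad
  L_i=D_t-p_iD_x .
\end{equation}
A vector $\xi\in\cF^n$ is thus a symmetry if and only if it
solves~\eqref{eq:lin}. Such symmetries are called \emph{hydrodynamic}. If
$\eta$ is hydrodynamic and $c_i=\eta_i/h_i$, the same computation gives
$\{G\eta,G\xi\}=G\cL_\eta\xi$, where
\begin{equation}\label{eq:Leta}
  (\cL_\eta\xi)_i=\ell_{\xi_i}(G\eta)-c_iD_x\xi_i
  -\sum_j\beta_{ij}(c_j-c_i)r^j_x\,\xi_j .
\end{equation}
In particular, hydrodynamic symmetries commute~\cite{Tsarev}.

We introduce the operators
\[
  \cX=U^{-1}(D_x-[\Gamma,U]),\qquad\Theta=r\cX+V,\qquad
  \Lambda=\Theta\cX^{-1}.
\]
The first two are of Teshukov's type. On solutions of~\eqref{eq:lin} we
have $\cX\xi=\partial\xi$. Let $\Xi$ be a fundamental solution of
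$\partial_j\Xi=\Gamma_j\Xi$. The matrices $\mu=\Xi^{-1}V\Xi$ and
$\kappa=(\Xi^T\Xi)^{-1}$ are constant, $\mu\kappa$ is skew-symmetric, and
$\cX=U^{-1}\Xi D_x\circ\Xi^{-1}$. Hence
\begin{equation}\label{eq:inv}
  \cX^{-1}=\Xi\kappa D_x^{-1}\circ\Xi^TU,\qquad
  \Lambda=r+\Xi\mu\kappa D_x^{-1}\circ\Xi^TU .
\end{equation}

Every operator has a unique expansion $\cR=\sum_{k\le m}A_k\cX^k$. We
associate with it the series $A=\sum A_k\partial^k$ and the symbol
$A(z)=\sum A_kz^k$. Operators act on $\cK((z^{-1}))^ne^{zr^j}$, because
$D_x$ is invertible there and raises the degree in $z$ by one. Since
$\cX\Psi_j=z\Psi_j$, we have $\cR\Psi_j=A(z)\Psi_j$.

\begin{lemma}\label{lem:test}
  An operator that annihilates all $\Psi_j$ is zero. A differential or
  bidifferential operator that vanishes on hydrodynamic symmetries is zero.
\end{lemma}

\begin{proof}
  In the first case $A(z)W(z)=0$, and $W$ is invertible. For each
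  $z\in\CC$, the first system in~\eqref{eq:wave} provides a basis of
  $\cK^n$ that consists of hydrodynamic symmetries with $\cX\xi=z\xi$. If
  $\sum T_{kl}(\cX^k\xi,\cX^l\eta)$ vanishes on all these, then
  $\sum z_1^kz_2^lT_{kl}=0$ for all $z_1,z_2$, and so $T_{kl}=0$. The
  differential case is the same.
\end{proof}

\subsection{Irreducibility}

\begin{proposition}\label{prop:irr}
  The system $\cE_n$ is irreducible for every $n\ge2$.
\end{proposition}

\begin{proof}
  We may take $j=1$ and work over the field $\Bbbk=\CC(p_i,h_i)\supset\cO$.
  Let $N$ be the space of rows $\theta\in\Bbbk(z)^n$ with $\theta W_1=0$.
  Put $\theta^\circ=z\partial_z\theta+\theta(z(r-r^1)+V)$.
  By~\eqref{eq:wave},
  \[
    \theta^\circ W_k=\big(z\partial_z+z(r^k-r^1)\big)(\theta W_k).
  \]
  So $N$ is a differential submodule, and the map
  $\theta\mapsto(\theta W_k)_k$ splits $\Bbbk((z^{-1}))^n$ into $n$
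  differential modules of rank one. They are pairwise nonisomorphic, since
  $\partial_zg=cg$ has no nonzero Laurent series solution for $c\ne0$. The
  span of $N$ is therefore a sum of some of them. This means that
  $\dim N=n-|T|$, where $T=\{k:NW_k=0\}$.

  The field $\Bbbk$ is normal over $\CC(a_1,\dots,a_{n-1})$, so each
  permutation of $p_2,\dots,p_n$ extends to an automorphism of~$\Bbbk$. It
  conjugates $r-r^1$ and $V$, and hence $W$, by a signed permutation
  matrix. Thus $T$ is stable under these permutations. Either $N=0$, as
  required, or $T=\{1\}$.

  In the second case $W_1=g\omega$, where $g\in\Bbbk((z^{-1}))$ and
  $\omega\in\Bbbk[z]^n$ has coprime entries. Put $m=\deg\omega$, so that
  $g$ has degree~$-m$. Then
  \[
    z\partial_z\omega-(z(r-r^1)+V)\omega=q\omega,\qquad
    q=-z\partial_zg/g=m+O(z^{-1}).
  \]
  By coprimality $q$ is a polynomial, so $q=m$. Setting $z=0$ shows that
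  $-m$ is an eigenvalue of~$V$, and \eqref{eq:spec} gives $m=0$. Then
  $\omega$ is proportional to $e_1$ and $Ve_1=0$. This is impossible, as
  $\beta_{21}\ne0$.
\end{proof}

\begin{remark}[Frobenius manifolds]\label{rem:stokes}
  Suppose that $\cE$ is not irreducible. A polynomial relation between the
  entries of $W_j$ specializes to a generic point. There it shows that the
  second equation in~\eqref{eq:wave} is reducible over $\CC(z)$. The
  differential Galois group contains the exponential torus and the Stokes
  matrices~\cite[Ch.~8]{vdPS}, which here are $S$ and $S^T$ up to
  inversion~\cite{Dub2}. An invariant subspace is thus a coordinate
  subspace stable under $S$ and~$S^T$. Consequently, $\cE$ is irreducible
  whenever $S$ cannot be made block diagonal by a permutation of indices.
\end{remark}

\emph{From now on $\cE$ is an irreducible Egorov system.}

\subsection{Formal recursion operators}

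\begin{lemma}\label{lem:int}
  If $f\in\cK$ and $L_if=0$, then $f\in\cF_i$.
\end{lemma}

\begin{proof}
  We have $L_ir^i=0$ and $[L_i,D_x]=D_x(p_i)D_x$. Hence $g=D_x(f)/r^i_x$
  satisfies $L_ig=0$. Take $j\ne i$ and $\phi=G\Psi_j$, so that
  $\ell_\cE\phi=0$. Linearizing the identities $L_if=0$ and $L_ir^i=0$, we
  get
  \[
    L_i(\ell_f\phi)=D_x(f)\,\ell_{p_i}\phi,\qquad
    L_i(\ell_{r^i}\phi)=r^i_x\,\ell_{p_i}\phi .
  \]
  So $L_i$ annihilates
  $(\ell_f-g\ell_{r^i})\phi=\theta(z)W_j(z)e^{zr^j}$, where the polynomial
  row $\theta(z)$ is the symbol of $(\ell_f-g\ell_{r^i})\circ G$. Since
  $L_ir^j=(p_j-p_i)r^j_x\ne0$, the operator $L_i$ raises the degree in $z$
  by exactly one. Therefore $\theta W_j=0$, and $\theta=0$ by
  irreducibility.

  Thus $f=f(x,t,r^i)$ and $\partial_if=g$. The last equality means that
  $\partial f/\partial x=0$, and then $L_if=0$ gives
  $\partial f/\partial t=0$.
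\end{proof}

The next statement is an explicit form of formal diagonalization in the
spirit of~\cite{MSY}.

\begin{proposition}\label{prop:formal}
  For an operator $\cR$ with the series $A$, the following are equivalent:
  \begin{enumerate}
  \item[(a)] $\cR$ is a recursion operator;
  \item[(b)] $A$ has coefficients in $\cF$ and commutes with
    all~$\nabla_j$;
  \item[(c)] $A=W\circ\diag(Q_1,\dots,Q_n)\circ W^{-1}$, where
    $Q_j\in\cF_j((\partial^{-1}))$.
  \end{enumerate}
  On recursion operators the map $\cR\mapsto A$ is multiplicative. Every
  recursion operator commutes with all~$\cL_\eta$.
\end{proposition}

\begin{proof}
  By~\eqref{eq:dress}, (c) implies (b). Assume (b). Then
  $\cR\Psi_j=A\Psi_j$ solves~\eqref{eq:lin}. So the operators $[\cL,\cR]$
  and $[\cL_\eta,\cR]$ annihilate all $\Psi_j$, and they vanish by
  Lemma~\ref{lem:test}. This gives~(a). Moreover, $\cX^{k}$ acts on
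  $A\Psi_j$ as $\partial^{k}$ for all integers~$k$, which gives
  multiplicativity.

  Assume (a). Then $\cR\Psi_j=(sz^m+\cdots)e^{zr^j}$, $s\in\cK^n$, is
  annihilated by~$\cL$. The terms with $z^{m+1}$ in~\eqref{eq:L} give
  $s_i=0$ for $i\ne j$. The terms with $z^m$ in the $j$th component then
  give $L_js_j=0$, so $s_j\in\cF_j$ by Lemma~\ref{lem:int}.
  By~\eqref{eq:dress}, $(W_j\circ s_j\partial^m)e^{zr^j}$
  solves~\eqref{eq:lin}, and it has the same leading term. Subtracting it
  and iterating, we find $Q_j\in\cF_j((\partial^{-1}))$ such that
  $A(z)W_j(z)$ is the symbol of $W_j\circ Q_j$. Hence $A$ has coefficients
  in~$\cF$, and $A\circ W_j=W_j\circ Q_j$.
\end{proof}

By~\eqref{eq:dress}, $\cX$, $\Theta$ and $\Lambda$ are the recursion
operators with $Q_j=\partial$, $r^j\partial$ and $r^j$, respectively. Thus
\[
  [\cX,\Lambda]=1 .
\]
Taking $Q_j=Q(r^j,\partial)$ with one and the same $Q$, we embed the skew
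field of fractions of the Weyl algebra into the algebra of rational
recursion operators. We denote its image by~$\DD$. It is also the skew
field of left and of right fractions of the Ore domain
$\CC\langle\cX,\Theta\rangle$, which consists of local operators. A nonzero
element of $\DD$ has leading term $f(r)\cX^m$, where $f$ is a rational
function of one variable.

\subsection{Two rationality lemmas}

Let $\cG_j\subset\cF$ be the field generated by $\cO$ and~$\cF_j$. It is
stable under~$\partial$.

\begin{lemma}\label{lem:rat}
  If $i\ne j$, then $\cF_i\cap\cG_j=\CC(r^i)$.
\end{lemma}

\begin{proof}
  Let $f\in\cF_i\cap\cG_j$. Then $f=P_2/P_1$, where $P_1$, $P_2$ are
  polynomials in $r^i$ and $V_{kl}$ whose coefficients are holomorphic
  functions of the variables $r^k$, $k\ne i$. Choose a point $\rho$ at
  which $P_1\ne0$ and substitute
  \[
    r^i=\rho^i+\epsilon s,\qquad
    r^k=\rho^i+\epsilon(\rho^k-\rho^i),\quad k\ne i,
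  \]
  with $\epsilon$ near $1$ and $s$ near~$0$. By affine invariance, $V$ does
  not depend on~$\epsilon$. Hence
  \[
    f(\rho^i+\epsilon s)\sum_\nu c_\nu(\epsilon)g_\nu(s)
    =\sum_\nu d_\nu(\epsilon)g_\nu(s),
  \]
  where the $g_\nu$ are finitely many linearly independent holomorphic
  functions and not all $c_\nu$ vanish.

  Expansion in powers of $s$ turns this identity into a homogeneous linear
  system for $c_\nu$, $d_\nu$ with coefficients in $\CC[\epsilon]$. By
  descent it has a nonzero polynomial solution. In this solution not all
  $c_\nu$ vanish, because the $g_\nu$ are independent. Fix a small $s\ne0$
  for which $\sum c_\nu(\epsilon)g_\nu(s)$ is a nonzero polynomial. Then
  $f(\rho^i+\epsilon s)$ is rational in~$\epsilon$.
\end{proof}

Note that $\cO(\partial)$ is a commutative field.

\begin{lemma}\label{lem:scalar}
  If $M\in\Mat_n\cO(\partial)$ commutes with all $\nabla_j$, then $M$ is a
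  scalar from $\CC(\partial)$.
\end{lemma}

\begin{proof}
  Apply Proposition~\ref{prop:formal}. Since $M$ commutes with $\partial$,
  the series $Q_j$ have constant coefficients. So
  $M(z)=\sum_jQ_j(z)\Pi_j(z)$, where $\Pi_j=WE_jW^{-1}$.

  Suppose that the $Q_j$ are not all equal. After subtracting a scalar
  Laurent polynomial, we have $Q_j=c_jz^m+\cdots$, where the constants
  $c_j$ are not all equal. Grade the ring $\CC[V_{kl},r^k-r^l,z]$ by
  $\deg V_{kl}=0$, $\deg r^k=1$, $\deg z=-1$. Choose $b\ne0$ in this ring
  such that $bM$ has entries in it, and let $b_0$ be the component of $b$
  of lowest degree. All terms of $\Pi_j$ have degree~$0$, so the lowest
  component of $bM$ is $b_0z^m\sum c_j\Pi_j$. Hence $\sum(c_j-c_1)\Pi_j$ is
  a nonzero matrix over $\cO(z)$ that annihilates~$W_1$. This contradicts
  irreducibility.

  So $M$ is a scalar from $\cO(z)\cap\CC((z^{-1}))$. By descent, this
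  intersection is $\CC(z)$.
\end{proof}

\section{The main results}\label{sec:main}

\subsection{Recursion operators for symmetries}

\begin{theorem}\label{thm:rec}
  The rational recursion operators of an irreducible Egorov system are
  exactly the elements of~$\DD$. In particular, every weakly nonlocal
  recursion operator lies in~$\DD$. Conversely, each $\cR\in\DD$ is weakly
  nonlocal near any point whose coordinates $r^i$ avoid a finite set
  depending on~$\cR$.
\end{theorem}

\begin{proof}
  Let $\cR$ be a rational recursion operator, and let $A$ and $Q_j$ be as
  in Proposition~\ref{prop:formal}.

  \emph{Step 1: $A$ has coefficients in each field $\cG_j$.} Multiplying a
  common left denominator of $\cR$ by a suitable diagonal matrix, we get a
  local operator $\cB=\cX^m+\sum_{k<m}B_k\cX^k$ such that $\cB\cR$ is
  local. By multiplicativity,
  \begin{equation}\label{eq:BA}
    B\circ A=C,\qquad B=\partial^m+\sum_{0\le k<m}B_k\partial^k,\qquad
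    C=\sum_{k\ge0}C_k\partial^k .
  \end{equation}
  This is a linear system over $\cF$ for the entries of $B_k$ and~$C_k$. By
  descent we may take these entries in~$\cF$. So $A$ is rational
  over~$\cF$.

  From \eqref{eq:BA} we obtain $B\circ W_j\circ Q_j=C\circ W_j$. This is a
  linear system for the same unknowns, but now over~$\cG_j$. Let
  $\tilde B$, $\tilde C$ be a solution over $\cG_j$, and put
  $\tilde A=\tilde B^{-1}\circ\tilde C$. Then $A-\tilde A$ is rational over
  $\cF$ and $(A-\tilde A)\circ W_j=0$. Clearing the left denominator, we
  get a differential operator $N$ with $N(z)W_j(z)=0$. By irreducibility
  $N=0$, and so $A=\tilde A$.

  \emph{Step 2: $A$ depends rationally on $\tau=r^1$.} By Step~1, the
  series $W^{-1}\circ A\circ W=\diag(Q_i)$ has coefficients in
  every~$\cG_j$. Lemma~\ref{lem:rat} gives
  $Q_i\in\CC(r^i)((\partial^{-1}))$. Hence $A$ has coefficients in
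  $\cO(\tau)$. By descent in~\eqref{eq:BA}, its entries lie in the skew
  field of fractions of the Weyl algebra $\cO\langle\tau,\partial\rangle$.

  \emph{Step 3: $\cR\in\DD$.} Embed this skew field into
  $\cO(\partial)((\tau^{-1}))$. The commutator with $\nabla_j$ preserves
  $\Mat_n\cO(\partial)$ and takes $\tau$ to a constant matrix. So it
  extends termwise to matrix series in~$\tau^{-1}$. We keep the letter
  $\Lambda$ for the series $r+V\partial^{-1}$. Since
  $\Lambda-\tau\in\Mat_n\cO(\partial)$, there is a unique expansion
  \begin{equation}\label{eq:exp}
    A=\sum_{l\le l_0}M_l\Lambda^l,\qquad M_l\in\Mat_n\cO(\partial).
  \end{equation}
  Both $A$ and $\Lambda$ commute with $\nabla_j$, and hence so does
  each~$M_l$. By Lemma~\ref{lem:scalar}, $M_l\in\CC(\partial)$.

  Take a monic polynomial $b\in\cO(\partial)[\tau]$ such that $bA$ is
  polynomial in~$\tau$, and expand $b$ and $bA$ in powers of~$\Lambda$. As
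  $[\partial,\Lambda]=1$, all $\Lambda^lA$ belong to
  $\CC(\partial)((\Lambda^{-1}))$. So the coefficients of $b$ and $bA$
  satisfy a linear system over $\CC(\partial)$. By descent, $b_1A=b_2$ for
  some $b_1,b_2\in\CC(\partial)[\Lambda]$ with $b_1$ monic. Thus
  $\cR\in\DD$.

  \emph{Step 4: weak nonlocality.} The product of a weakly nonlocal and a
  local operator is weakly nonlocal. So it suffices to consider $\cB^{-1}$,
  where $\cB\in\CC\langle\cX,\Theta\rangle$ has order $m\ge1$. The leading
  coefficient of its series $B$ is $f(r)$, where $f\ne0$ is a polynomial.
  Suppose that $f(r^i)\ne0$ for all $i$ at the given point.

  The holomorphic solutions of $B\xi=0$ form a free module of rank $mn$
  over the functions of $r^k-r^1$. The operators $\nabla_2,\dots,\nabla_n$
  commute with each other and with~$B$, so they define a flat connection on
  this module. Since $\sum_j\nabla_j=0$, a horizontal basis consists of
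  $mn$ hydrodynamic symmetries. On them $\cX^k=\partial^k$, so they form a
  fundamental system of solutions of $\cB\xi=0$ in~$\cK^n$. Variation of
  constants now gives
  $\cB^{-1}=\sum_{s=1}^{mn}\xi_sD_x^{-1}\circ\psi_s$.
\end{proof}

Irreducibility cannot simply be omitted: for $\Gamma=0$, any matrix
$\diag(f_i(r^i))$ is a recursion operator.

\subsection{Local recursion operators}

\begin{theorem}\label{thm:loc}
  Assume in addition that $V$ is diagonalizable and that no two of its
  eigenvalues differ by a nonzero integer. Let $\chi$ be the minimal
  polynomial of $V$ and let $d=\deg\chi$. Then
  \[
    \cY=\chi(\Theta)\cX^{-1}
  \]
  is a local operator of order $d-1$. The algebra of all local recursion
  operators has the basis $\Theta^l\cX^k$, $\Theta^l\cY^{k+1}$, where
  $k,l\ge0$, and the defining relations
  \begin{equation}\label{eq:gwa}
    [\cX,\Theta]=\cX,\quad[\Theta,\cY]=\cY,\quad
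    \cY\cX=\chi(\Theta),\quad\cX\cY=\chi(\Theta+1).
  \end{equation}
  Modulo lower orders, the operators of order $m$ form a space of dimension
  $m+1+\lfloor m/(d-1)\rfloor$. The assumptions hold for $\cE_n$, with
  $d=n$.
\end{theorem}

The algebra~\eqref{eq:gwa} is the noncommutative deformation of the
singularity $XY=Z^d$ studied in~\cite{Bavula,Hodges}.

\begin{proof}
  Let $\cR$ be local. By Theorem~\ref{thm:rec} and
  Proposition~\ref{prop:formal}(c), the coefficients of $A$ are rational
  functions of $\tau$ over $\cO$ whose poles have the form $r^i=c$,
  $c\in\CC$. Suppose that such a pole occurs, and let
  $A^0(z)\in\Mat_n\cO[z]$ be the leading polar coefficient of $A(z)$ there.
  For $j\ne i$, the symbol $A(z)W_j(z)$ of $W_j\circ Q_j$ has no pole at
  $r^i=c$. So $A^0W_j=0$, which contradicts irreducibility.

  Hence $A$ is polynomial in~$\tau$, and \eqref{eq:exp} is a polynomial in
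  $\Lambda$ with coefficients in
  $\Mat_n\cO[\partial^{\pm1}]\cap\CC(\partial)=\CC[\partial^{\pm1}]$. In
  other words, $\cR$ is a finite sum of terms $g_k(\Theta)\cX^{-k}$, where
  $k\in\mathbb{Z}$ and the $g_k$ are polynomials. The symbol of the $k$th
  term has degree $k$ for $\deg r^i=1$, $\deg z=-1$. So $\cR$ is local if
  and only if each term is. It remains to decide when $g(\Theta)\cX^{-k}$
  is local for $k\ge1$.

  Let $P_g(z)$ be the symbol of $g(\Theta)$. Right multiplication by
  $r\partial+V$ acts on symbols as $P\mapsto z\partial_zP+P(zr+V)$.
  Therefore $P_g\Psi=g(z\partial_z)\Psi$ for any solution $\Psi$ of the
  second equation in~\eqref{eq:wave}. Fix a point with $\det r\ne0$. By the
  assumption on $V$, this equation has a fundamental system
  $z^{\mu_\alpha}\sum_{l\ge0}y_{\alpha,l}z^l$, where the $y_{\alpha,0}$
  form an eigenbasis of $V$ with eigenvalues $\mu_\alpha$ and
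  \[
    (\mu_\alpha+l-V)y_{\alpha,l}=ry_{\alpha,l-1}.
  \]
  By induction, all $y_{\alpha,l}$ are nonzero. We have
  \[
    P_g(z)\sum_ly_{\alpha,l}z^l=\sum_lg(\mu_\alpha+l)\,y_{\alpha,l}z^l .
  \]
  So $z^k$ divides $P_g$ if and only if $g(\mu_\alpha+l)=0$ for all
  $\alpha$ and $0\le l<k$. Since
  \[
    \cY^k=\chi(\Theta)\chi(\Theta-1)\cdots\chi(\Theta-k+1)\cX^{-k},
  \]
  this means that $g(\Theta)\cX^{-k}\in\CC[\Theta]\cY^k$.

  This gives the basis. Relations~\eqref{eq:gwa} follow from
  $\cX\Theta=(\Theta+1)\cX$. They reduce any word to a combination of basis
  elements, so they are defining. The basis elements of order $m$ have the
  linearly independent leading coefficients $r^l$, where
  $0\le l\le m+\lfloor m/(d-1)\rfloor$. The last claim follows
  from~\eqref{eq:spec} and Proposition~\ref{prop:irr}.
\end{proof}

\subsection{Polynomial recursion operators}

A weakly nonlocal operator for $\cE_n$ is called \emph{polynomial} if, in
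the coordinates $a_k$, its local part and its vectors $\phi_s$, $\psi_s$
are polynomial in $x$, $t$ and the jet variables.

\begin{theorem}\label{thm:pol}
  The algebra of polynomial recursion operators of $\cE_n$ has the basis
  $\Lambda^l\cX^{-k}$, where $k,l\ge0$. It is the Jordan plane, with the
  single defining relation $[\Lambda,\cX^{-1}]=\cX^{-2}$. Its component of
  weight $(n+1)m$, $m\ge0$, has dimension $m+1$, and all other components
  vanish.
\end{theorem}

\begin{proof}
  Identify a tangent vector $\dot a$ with $\dot\lambda\in\CC[p]/(\lambda')$,
  and take $\Xi=(\xi^\alpha)$ in~\eqref{eq:inv}. Then $r$ is multiplication
  by~$\lambda$, the columns of $G\Xi$ are $\Omega'_\alpha\lambda_x$, and
  the rows of $\Xi^TUG^{-1}$ are the covectors
  \[
    \dot\lambda\mapsto\sum_ih_i^2\Omega'_\alpha(p_i)\dot\lambda(p_i)
    =-\res_{p=\infty}\frac{\Omega'_\alpha\dot\lambda}{\lambda'}\,dp .
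  \]
  So $\cX^{-1}$ and $\Lambda$ are polynomial.

  Let $G\xi$ be a polynomial hydrodynamic symmetry. The form
  $\Xi^{-1}dr\,\xi$ is closed and polynomial, so it equals $d\omega$ with a
  polynomial vector~$\omega$. Then $\zeta=\Xi\omega$ solves~\eqref{eq:lin}
  and $\cX\zeta=\xi$. Integration by parts gives
  \begin{align*}
    \cX^{-1}\circ\xi D_x^{-1}&=\zeta D_x^{-1}-\Xi D_x^{-1}\circ\omega,\\
    \Lambda\circ\xi D_x^{-1}&=(\Theta\zeta)D_x^{-1}
      -\Xi\mu D_x^{-1}\circ\omega,
  \end{align*}
  where $\Theta\zeta=r\xi+\Xi\mu\omega$. All left factors are again
  polynomial hydrodynamic symmetries. By induction, all the operators
  $\Lambda^l\cX^{-k}$ are polynomial. Their weights are $(n+1)(k+l)$.

  Conversely, a polynomial recursion operator is a finite sum of
  homogeneous ones. Let $\cR\ne0$ be homogeneous. By Theorem~\ref{thm:rec}
  its leading term is $c\,r^l\cX^{-k}$, with integers $k$ and~$l$. The
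  coefficient of $D_x^{-k}$ is a polynomial matrix with the eigenvalues
  $c(r^i)^l(r^i_x)^k$. These must be locally bounded everywhere, so
  $k,l\ge0$. Subtracting $c\Lambda^l\cX^{-k}$ increases $k$ and preserves
  $k+l$, so the process ends after finitely many steps. Finally, the stated
  relation reduces any word in $\Lambda$ and $\cX^{-1}$ to this basis.
\end{proof}

\subsection{Hamiltonian and symplectic structures}

Put $J=G^{-1}UG^{-1}=\diag(h_i^2/r^i_x)$. For an operator $\cR$ acting
on~$\phi$, let $\cR^\dagger=J^{-1}\cR^*J$. In terms of $\xi$ this is
$U^{-1}\cR^*U$. By~\eqref{eq:inv},
\[
  \cX^\dagger=-\cX,\qquad\Lambda^\dagger=\Lambda,
\]
and hence $\Theta^\dagger=-\Theta-1$. So $\dagger$ is an anti-involution
of~$\DD$.

\begin{theorem}\label{thm:ham}
  Let $\cE$ be an irreducible Egorov system.
  \begin{enumerate}
  \item The rational Noether and inverse Noether operators are exactly
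    $\cR J^{-1}$ and $J\cR$, respectively, with $\cR\in\DD$. They are local
    if and only if $\cR$ is local.
  \item The operator $\cR J^{-1}$ is a Hamiltonian structure, and $J\cR$ is
    a symplectic one, if and only if $\cR^\dagger=-\cR$. Any two
    Hamiltonian structures are compatible.
  \item Every $\cR\in\DD$ has zero Nijenhuis torsion.
  \item Under the assumptions of Theorem~\ref{thm:loc}, nonzero local
    Hamiltonian structures have odd order. Modulo lower orders, those of
    odd order $m$ form a space of dimension $m+1+\lfloor m/(d-1)\rfloor$.
    The same holds for symplectic structures.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) The diagonal entries of $U\cL$ are $r^i_xD_t-r^i_tD_x$, and its
  off-diagonal part is a skew-symmetric matrix. So $U\cL$ is skew-adjoint,
  that is, $\ell_\cE^*\circ J=-J\circ\ell_\cE$. As $J$ is an invertible
  matrix, the claim follows from Theorem~\ref{thm:rec}.

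  (2) The condition $\cR^\dagger=-\cR$ is skew-adjointness for both
  operators. Assume it, and write $\cR=\cA\cC^{-1}$ with
  $\cA,\cC\in\CC\langle\cX,\Theta\rangle$. Then $\cR J^{-1}=\cA\cB^{-1}$,
  where $\cB=J\cC$. In~\eqref{eq:jacobi}, the terms that contain the
  linearizations of $F_1$, $F_2$ add up to
  \[
    Z(\ell_{F_2}\phi_1-\ell_{F_1}\phi_2)+\cA^*\ell_{F_1}^*(ZF_2),\qquad
    Z=\cA^*\cB+\cB^*\cA=0 .
  \]
  So the left-hand side of~\eqref{eq:jacobi} is a bidifferential operator
  in $F_1$, $F_2$. By Lemma~\ref{lem:test}, we may take for $F_k$
  hydrodynamic symmetries. Then $\phi_k=G\eta_k$ and $\psi_k=JG\xi_k$,
  where $\eta_k$ and $\xi_k$ solve~\eqref{eq:lin}. In particular,
  $\{\phi_1,\phi_2\}=0$.

  For any two solutions $\xi$, $\eta$ of~\eqref{eq:lin}, the form
  $\sum_i\xi_i\eta_i\,dr^i$ is closed. Taking $\eta=h$, we see that the
  covector $JG\xi=(h_i\xi_i)$ is a gradient, so
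  $\ell_{\psi_k}=\ell_{\psi_k}^*$. For the same reason,
  $\langle JG\xi,G\eta\rangle=\sum_i\xi_i\eta_ir^i_x$ is a total
  derivative, so $\delta\langle\psi_2,\phi_1\rangle=0$. Thus every term
  of~\eqref{eq:jacobi} vanishes.

  Skew elements form a vector space, which gives compatibility. If
  $\cR\ne0$ is skew, then so is $\cR^{-1}$. Hence
  $J\cR=(\cR^{-1}J^{-1})^{-1}$ is symplectic by Remark~\ref{rem:jacobi}.

  (3) Write $\cR=\cA\cC^{-1}$ as above, and choose a nonzero
  $\cB\in\CC\langle\cX,\Theta\rangle$ such that $\cB\cR$ and $\cB\cR^2$ are
  local. With denominators cleared, the torsion is
  \[
    \cB\{\cA F_1,\cA F_2\}
    -\cB\cR\big(\{\cA F_1,\cC F_2\}+\{\cC F_1,\cA F_2\}\big)
    +\cB\cR^2\{\cC F_1,\cC F_2\}.
  \]
  The terms with $\ell_{F_k}$ cancel, because $\cA=\cR\cC$. So this
  expression is a bidifferential operator. It vanishes on hydrodynamic
  symmetries, since they commute, and Lemma~\ref{lem:test} applies.

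  (4) The map $\dagger$ preserves locality and multiplies the leading term
  $f(r)\cX^m$ by $(-1)^m$. So a nonzero skew element has odd order, and for
  odd $m$ the skew element $\frac12(\cR-\cR^\dagger)$ has the same leading
  term as~$\cR$. It remains to use Theorem~\ref{thm:loc}.
\end{proof}

\subsection{Symmetries}

The scaling symmetry $\phi_0=xr_x+tr_t$ corresponds to $\xi^0=xh+t\,ph$.
Recursion operators applied to $(x,t)$-dependent symmetries are known to
produce higher ones~\cite{Sheftel}. In our case they produce all of them.

\begin{proposition}
  Each local symmetry of an irreducible Egorov system has a unique
  representation $\phi+\cR\phi_0$, where $\phi$ is hydrodynamic and $\cR$
  is a local recursion operator.
\end{proposition}

\begin{proof}
  By~\eqref{eq:Leta}, $\cL_\eta\xi^0=-\eta$. So
  $\cL_\eta\cR\xi^0=-\cR\eta$ by Proposition~\ref{prop:formal}, and
  uniqueness follows from Lemma~\ref{lem:test}.

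  Let $\xi$ be a symmetry. By~\eqref{eq:Leta}, the map
  $\eta\mapsto-\cL_\eta\xi$ is a differential operator~$\cR$. It takes
  hydrodynamic symmetries to symmetries, so $[\cL,\cR]=0$ by
  Lemma~\ref{lem:test}. Replacing $\xi$ by $\xi-\cR\xi^0$, we may assume
  that $\cR=0$. Then $\ell_\xi$ has order at most zero, that is,
  $\xi=\xi(x,t,r)$. Since $\cL_h=-\partial/\partial x$ and
  $\cL_{ph}=\cL-\partial/\partial t$, the vector $\xi$ depends on $r$ only.
\end{proof}

\section{Interrelations}\label{sec:inter}

We return to the dB-equation and use the coordinates $(w,u,s)$, where
$s=v+w^2$. Here $\Omega_1'=1$, $\Omega_2'=p$, $\Omega_3'=p^2+w$. The
symmetries $G\xi^\alpha$ are $\phi_1$, $\phi_2$, $\phi_3$ of~\cite{KKV},
and the residue formula from the proof of Theorem~\ref{thm:pol} gives the
covectors $dw$, $du$, $ds$. Take $\Xi=(\xi^3,\xi^2,\xi^1)$. Then $\kappa$
is the antidiagonal unit matrix and $\mu=\frac14\diag(1,0,-1)$. In these
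coordinates, the matrices $U$, $r$ and $V$ act on $\phi$ as
\begin{gather*}
  U=\begin{pmatrix}
    s&u&w\\-uw&s-\frac12w^2&u\\\frac13w^3-\frac12u^2&-uw&s
  \end{pmatrix}_{\!x},\\
  r=\frac14\begin{pmatrix}
    4s&3u&2w\\-5uw&4s-2w^2&3u\\2w^3-3u^2&-5uw&4s
  \end{pmatrix},\qquad V=U\mu U^{-1}.
\end{gather*}
Formulas~\eqref{eq:inv} and the definition of $J$ give
\[
  \cX=D_x\circ U^{-1},\qquad\Lambda=r+U\mu D_x^{-1},\qquad J=\kappa U^{-1}.
\]

\subsection{Known operators}

In the notation of~\cite{KKV},
\begin{gather*}
  \cR_{4,1}=\tfrac12\cX^{-1},\qquad
  \cR_{4,2}=\tfrac12\Lambda-\tfrac18\cX^{-1},\\
  \cH_{4,2}=J^{-1},\qquad\cH_1=\cX J^{-1},\qquad
  \cH_2=(2\Theta+1)J^{-1},\qquad\cS_1=\tfrac12J\cX^{-1}.
\end{gather*}
So \eqref{eq:jordan} is the relation $[\cX,\Lambda]=1$ written for
$\cX^{-1}$. Theorem~\ref{thm:pol} agrees with the two operators of weight
$4$ and the three of weight $8$ found there. Up to constant factors, the
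local operators of~\cite{KvdL} are $\cX$ and $2\Theta+1$. For the
symmetries of~\cite{KKV} we have $\phi_{-4}=\cX\phi_0$ and
$\bar\phi_{0,1}=-4\Theta\phi_0$.

\subsection{The third local generator}

For the dB-equation, $\chi(\Theta)=\Theta^3-\frac1{16}\Theta$. The
recursion for symbols from the proof of Theorem~\ref{thm:loc} gives
\begin{multline*}
  \cY=r^3\cX^2+(3r^2+r^2V+rVr+Vr^2)\cX\\
  +\tfrac{15}{16}r+2rV+Vr+rV^2+VrV+V^2r .
\end{multline*}
This operator is not a polynomial in $\cX$ and $\Theta$, and
$\cY^\dagger=\cY$. Put $\theta=\Theta+\frac12$. The local Hamiltonian
structures of order at most $3$ are the operators $\cR J^{-1}$, where $\cR$
is a linear combination of
\[
  \cX,\quad\theta,\quad\cX^3,\quad\cX\theta\cX,\quad\theta\cX\theta,\quad
  \theta^3,\quad\Theta\cY .
\]
By Theorem~\ref{thm:ham}(4), those of order at most $2k+1$ form a space of
dimension $(k+1)(3k+4)/2$. Polynomials in $\cX$ and $\Theta$ account for a
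subspace of dimension $(k+1)(k+2)$ only.

\section{Conclusions}\label{sec:concl}

All weakly nonlocal recursion, Noether and inverse Noether operators of the
dB-equation are obtained from the skew field $\DD$ and the matrix~$J$. The
algebra found in~\cite{KKV} is the polynomial part of~$\DD$, and the
algebra~\eqref{eq:gwa} with $d=3$ is its local part. The Nijenhuis
property, stated in~\cite{KKV} for a commutative subalgebra, holds
throughout~$\DD$. The skew field is the same for all irreducible Egorov
systems, while its local part depends on the spectrum of~$V$.

Formal recursion operators depend on infinitely many functions of each
Riemann invariant. For a weakly nonlocal operator these functions must be
rational and the same for all invariants. For example, the operators
of~\cite{GLR1,GLR2} for $\cE_n$ depend on $n$ functions of one variable.
Their contour integrals can reduce to finite sums only if these functions
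are one and the same rational function.

The classification concerns coefficients that are analytic functions of
$x$, $t$ and the jet variables. It does not cover operators whose
coefficients depend on nonlocal variables.

\end{document}
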